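# Characterization of the Fivefold Translative Zonotopes in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that a zonotope which tiles $\mathbb E^n$ by translations with multiplicity at most four is a parallelohedron, and that one which does so with multiplicity five is either a parallelohedron or the direct sum of a parallelohedron and a fivefold octagon or decagon. For every $n\ge3$ it constructs an indecomposable sixfold lattice tile which is not a parallelohedron. In particular, the least multiplicity of a three-dimensional multiple tile which is neither a parallelohedron nor a cylinder is exactly six.

## 1. Introduction

Let $K$ be a convex body and $X$ a discrete multiset in $\mathbb E^n$. If almost every point lies in exactly $k$ members of $K+X$, then $K+X$ is a *$k$-fold translative tiling* and $K$ is a *$k$-fold translative tile*. When $X$ is a lattice, $K$ is a *$k$-fold lattice tile*. The onefold lattice tiles are the *parallelohedra*. Fedorov [2] listed them for $n\le3$, and Venkov [11] and McMullen [9] proved that every onefold translative tile is one of them.

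In 2012, Gravin, Robins and Shiryaev [4] proved that every multiple tile in $\mathbb E^3$ is a zonotope, and asked for a classification of the $k$-fold tiles in $\mathbb E^n$. Yang and Zong [12, 13] settled the plane for $k\le5$. Han, Sriamorn, Yang and Zong [5, 6, 7] settled $\mathbb E^3$ for $k\le5$: the only tiles besides the parallelohedra are the cylinders over the fivefold octagons and decagons. We extend their theorem to zonotopes of every dimension.

**Theorem 1.1.** *Let $P$ be an $n$-dimensional zonotope, $n\ge3$.*

1. *For $k\le4$, $P$ is a $k$-fold translative tile if and only if it is a parallelohedron.*
2. *$P$ is a fivefold translative tile if and only if it is a parallelohedron, or the direct sum of an $(n-2)$-dimensional parallelohedron and an octagon or decagon which is a fivefold translative tile in $\mathbb E^2$.*

In [7], a three-dimensional multiple tile is called *non-trivial* if it is neither a parallelohedron nor a cylinder. That paper seeks one of smallest multiplicity and finds one of multiplicity at most ten. We determine the minimum.

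**Theorem 1.2.** *For every $n\ge3$, there is an $n$-dimensional zonotope which is a sixfold lattice tile, but is neither a parallelohedron nor a direct sum of polytopes of lower dimension. By Theorem 1.1, six cannot be replaced by a smaller number. In particular, the least multiplicity of a non-trivial multiple tile in $\mathbb E^3$ is six.*

We also improve the bound of fourteen obtained in [6] for the belts of sixfold tiles in $\mathbb E^3$.

**Theorem 1.3.** *In every dimension, each belt of a zonotope which is a sixfold translative tile has at most ten facets.*

**Remark 1.1.** For $n=3$, Theorem 1.1 is the main theorem of [7], which our proof does not use. For $n\ge4$ there are multiple tiles which are not zonotopes, and we do not prove the theorem for them; our argument depends on (3.1) below. A preprint of Sriamorn [10] states the case $k=2$ for all convex bodies, so we claim no priority for that case and do not use it. We do not classify the sixfold tiles.

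**Remark 1.2.** The angle count in Lemma 3.3 and the use of neighbouring vertices in Lemmas 3.4, 3.5 and 4.2 come from the adjacent wheels of [12, 13] and their three-dimensional version in [6]. Difference equations like those of Lemma 3.3 were used by Kolountzakis [8]. The idea of comparing two long belts is from [7]. The new steps are to make a counting function periodic and then to compare two belts at the centre of a tile.

## 2. Basic known results

A *zonotope* is a Minkowski sum of finitely many segments, its *generators*. A face is *parallel* to a subspace $L$ if its direction space contains $L$. If $L$ is the direction space of an $(n-2)$-face, the facets parallel to $L$ form a *belt*.

**Lemma 2.1 (Venkov [11], McMullen [9]).** *A convex polytope is a parallelohedron if and only if it and its facets are centrally symmetric and each belt has four or six facets.*

**Lemma 2.2 (Gravin, Robins and Shiryaev [4]).** *Every multiple translative tile in $\mathbb E^3$ is a zonotope.*

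The next result only serves to make the list in Theorem 1.1 explicit.

**Lemma 2.3 (Yang and Zong [13]).** *Up to affine maps, the planar fivefold translative tiles other than parallelohedra are:*

- *the octagons with vertices $\pm(\frac32-\frac{5\alpha}4,-2)$, $\pm(-\frac12-\frac{5\alpha}4,-2)$, $\pm(\frac\alpha4-\frac32,0)$, $\pm(\frac\alpha4-\frac32,1)$, where $0<\alpha<\frac23$;*
- *the octagons with vertices $\pm(2-\beta,-3)$, $\pm(-\beta,-3)$, $\pm(-2,-1)$, $\pm(-2,1)$, where $0<\beta\le1$;*
- *the centrally symmetric decagons with edge midpoints $\pm(0,1)$, $\pm(1,1)$, $\pm(\frac32,\frac12)$, $\pm(\frac32,0)$, $\pm(1,-\frac12)$.*

We also use two elementary facts. For nonempty compact convex sets, $G+r\subset G+R$ implies $r\in R$. In a centrally symmetric polygon with at least six edges, a chord through the interior and parallel to an edge is longer than that edge.

## 3. Definitions and lemmas

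Let $P$ be a zonotope centred at $0$ in $\mathbb E^n$, $n\ge2$, and let $P+X$ be a $k$-fold tiling. We refer to $P+x$ as the tile $x$, counting tiles with multiplicity. Fix a belt with direction space $L$ and with $2m\ge8$ facets. Let $\pi$ be the projection along $L$, and put $Q=\pi(P)$.

Write $P=G+Z$, where $G$ is the sum of the generators parallel to a vector of $L$, $Z$ is the sum of the others, and both are centred at $0$. Group the generators of $Z$ by the direction of their projections. Orient them so that the $j$th group has sum $R_j=\sum[0,v]$ and total vector $g_j=\sum v$, where $\pi(g_0),\dots,\pi(g_{m-1})$ are consecutive counterclockwise edge vectors of $Q$. Extend the indices modulo $2m$ by $R_{j+m}=-R_j$ and $g_{j+m}=-g_j$, and put
$$a_j=-\tfrac12(g_j+\dots+g_{j+m-1}),\qquad t_j=-a_j-a_{j+1}.$$
Then $a_{j+1}=a_j+g_j$, $\ t_j-t_{j+1}=g_j+g_{j+1}$, $\ g_j-R_j=R_j$, and
$$Z=a_j+R_j+R_{j+1}+\dots+R_{j+m-1}.\tag{3.1}$$
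The proper faces of $P$ parallel to $L$ are the *ridges* $G_j=G+a_j$ and the facets $F_j=G_j+R_j$. The centre of $F_j$ is $-t_j/2$, and $F_{j+m}=F_j+t_j$. Moreover,
$$\pi\Big(a_i+\sum_{j\in S}g_j\Big)\in \operatorname{int}Q\quad\text{if }\emptyset\ne S\subset\{i+1,\dots,i+m-2\}.\tag{3.2}$$
Indeed, a functional supporting $Q$ there would be nonpositive on $\pi(g_i)$ and $\pi(g_{i+m-1})$ and nonnegative on a positive combination of them, so it would vanish.

**Definition 3.1.** Let $\Gamma$ be the group generated by the $a_j$. A point $p$ is *generic* if $p+\Gamma$ avoids the affine hulls of all faces of tiles which are not parallel to $L$.

Almost every point of each translate of $L$ is generic, and so are all but countably many points of a line through a generic point. A small translation in $L$ does not change the faces whose relative interiors contain a given generic point.

**Definition 3.2.** The *core* of the tile $x$ is $G+x$. For generic $w$, let $\mu(w)$ be the number of cores containing $w$. A *period* is a vector $\lambda\in\Gamma$ with $\mu(w+\lambda)=\mu(w)$ for all generic $w$. The tile $x$ *holds* $p$ *at position* $z\in Z$ if $p-z\in x+\operatorname{relint}G$.

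Let $U$ be the union of the cores. By taking limits, $U$ is invariant under every period. Tiles holding $p$ at positions with different projections are different.

**Lemma 3.1.** *If the tile $x$ holds $p$, then near $p$ it coincides with the cylinder $\pi^{-1}(Q+\pi(x))$. In particular, $\mu\le k$.*

**Proof.** A functional supporting the tile at $p$ attains its maximum on $G$ at a relative interior point, so it vanishes on $L$. Thus only facets of the belt pass through $p$. A tile holding $w$ at position $0$ has $w$ in its interior, which gives the bound. $\square$

**Lemma 3.2.** *Let $\lambda,\lambda'$ be periods. Suppose that, for every generic $w\in U$, each core containing $w-\lambda$ also contains $w-\lambda'$. Then $\lambda=\lambda'$.*

**Proof.** Any generic point of any core can serve as $w-\lambda$. Hence $G+\lambda-\lambda'\subset G$. $\square$

For generic $p$, let $f_j(p)=\mu(p-a_j)$. Let $e_j(p)$ count the tiles $x$ with $p\in x+\operatorname{relint}F_j$, and put $\ell=\sum_{j=0}^{2m-1}e_j$. Let $\varphi(p)$ count the tiles with $p$ in their interior. Then $\varpi=k-\varphi$ is the integer multiplicity contributed near $p$ by the tiles with $p$ on their boundary.

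**Lemma 3.3.** *At generic points,*
$$\delta_j:=e_{j+m}-e_j=f_j-f_{j+m+1}=f_{j+1}-f_{j+m}.$$
*Consequently $c=f_j+f_{j+m}$ is independent of $j$, $\ \delta_j(p+g_j)=\delta_j(p)$, and*
$$\varpi=\tfrac12\big(c(m-1)+\ell\big).$$

**Proof.** Near $p$ the tiling is a cylinder over a planar arrangement of angles. The multiplicity is the same on both sides of the ray in direction $\pi(g_j)$, so $f_j+e_j=f_{j+m+1}+e_{j+m}$. The opposite ray gives the other equation. The periodicity follows from $f_{j+1}(p+g_j)=f_j(p)$ and $f_{j+m}(p+g_j)=f_{j+m+1}(p)$. Finally, $m$ consecutive angles of $Q$ add up to $m-1$ straight angles. $\square$

We write
$$D_j(w)=\delta_j(w+a_j)=\mu(w)-\mu(w-t_j).$$
Note that $\delta_j(p)\ne0$ implies $c(p)\ge1$ and $e_j(p)+e_{j+m}(p)\ge1$.

Let $b_j(p)$ count the tiles with $p$ on their boundary such that the ray from $\pi(p)$ in direction $\pi(g_j)$ enters the interior of their projection.

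**Lemma 3.4.** *We have*
$$2b_j\ge c(m-3)+|\delta_j|+(\ell-e_j-e_{j+m}).$$
*Each tile counted by $b_j(p)$ contains $p+r$ in its interior for all $r\in R_j\setminus\{0\}$.*

**Proof.** Counting just beside the ray gives
$$2b_j=2\varpi-(f_j+f_{j+m+1})-(e_j+e_{j+m}),$$
and $f_j+f_{j+m+1}\le2c-|\delta_j|$. This proves the inequality.

A counted tile holds $p$ either at some $a_i$ with $i<j<i+m-1$, or at a point of some $a_i+R_i$ with $i<j<i+m$. By (3.1) it holds $p+r$. The chord of its projection starting at $\pi(p)$ is longer than $\pi(g_j)$, so Lemma 3.1 applies. $\square$

If a tile has $p$ in its interior, its *$j$-chord* at $p$ is the interval of those $\tau$ for which $\pi(p+\tau g_j)$ lies in its projection. This interval has length greater than $1$.

**Lemma 3.5.** *At a generic point $p$, at least $b_j(p-g_j)$ of the $j$-chords start at $-1$, and at least $b_{j+m}(p+g_j)$ end at $1$. If $e_j(p)+e_{j+m}(p)\ge1$, there is $s\in(0,1)$ such that at least $(m-3)/2$ of them start at $-s$, and at least $(m-3)/2$ others end at $1-s$.*

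**Proof.** The first statement follows from Lemma 3.4. For the second, assume by symmetry that $p\in y+\operatorname{relint}F_j$. Write $p=p^*+r$ with $p^*\in y+\operatorname{relint}G_j$, $r\in R_j$ and $\pi(r)=s\pi(g_j)$. A small translation of $p$ and $p^*$ in $L$ makes both generic. Apply Lemma 3.4 at $p^*$ in direction $g_j$, and at $p^*+g_j$ in direction $-g_j$. No chord equals $[-s,1-s]$, so the two families are disjoint. $\square$

**Definition 3.3.** Suppose that $H$ is a plane through $0$ complementary to $L$, and that $\Lambda\subset H$ is a two-dimensional lattice of periods. The belt is of

- *type I* if $\Lambda\cap Z$ contains nonzero points $\lambda_1,\lambda_2,\lambda_3$ such that $\pi(\lambda_1)\in\operatorname{int}Q$, while $\pi(\lambda_2)$ and $\pi(\lambda_3)$ are relative interior points of two nonparallel edges;
- *type II* if $m=4$ and, for a suitable labelling, all $g_j$ lie in $H$, $\ g_1-g_3=g_0$, $\ g_2\in[g_3,g_1]$, $\ \Lambda=\mathbb Zg_0+\mathbb Z(g_1+g_2)$, and the line $w+g_1+\mathbb Rg_0$ meets $U$ for every $w\in U$.

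Sections 4 and 5 show that $k\le5$ forces $k=5$ and one of these two types.

## 4. Belts with at least ten facets

**Lemma 4.1.** *If $m\ge6$, then $k\ge7$.*

**Proof.** If some generic point has $c\ge1$ and $\ell\ge1$, then $\varpi\ge3$ there, and $\varphi\ge4$ by Lemma 3.5.

Otherwise all $\delta_j$ vanish, so all $t_j$ and all $g_j+g_{j+1}$ are periods. Take a generic $w\in U$ and put $p=w+a_0$. Tiles hold $p$ at the positions $a_0+g_j+g_{j+1}$ for $1\le j\le m-3$, so $\varphi(p)\ge m-3$ by (3.2). The integer $\varpi(p)=c(m-1)/2$ is at least $3$, and is at least $5$ when $m=6$. $\square$

This proves Theorem 1.3.

**Lemma 4.2.** *If $m=5$ and $k\le5$, then $k=5$ and the belt is of type I.*

**Proof.** Suppose that $\delta_j(p)\ne0$. Then $\varpi(p)\ge3$, and $b_j(p-g_j)\ge2$ by Lemmas 3.3 and 3.4. Two $j$-chords start at $-1$ and another starts at $-s$, so $k\ge6$. Hence all $\delta_j$ vanish, and the group $\Lambda$ generated by the $t_j$ consists of periods.

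For even $i$ modulo $10$, put $z_i=a_i+g_{i+1}+g_{i+2}\in a_0+\Lambda$. If $w\in U$ is generic, tiles hold $p=w+a_0$ at all five positions $z_i$. By (3.2) they have $p$ in their interior.

Since $z_{i+4}-z_i=g_{i+3}-g_{i+1}$ has nonzero projection, only cyclically consecutive $z_i$ can have equal projections. Thus $\varphi(p)\ge3$. As $\varpi(p)\ge2$, we get $k=5$ and $\varphi(p)=3$.

After relabelling, $\pi(z_2)=\pi(z_4)$ and $\pi(z_6)=\pi(z_8)$. The tiles holding $p$ at the two positions of a pair must coincide, whatever $w$ is. Lemma 3.2 gives $z_2=z_4$ and $z_6=z_8$, that is,
$$g_2=g_0+g_1+g_4,\qquad g_0+g_3=g_1+g_4.$$
With $\alpha=g_2-g_0\in\Lambda$ and $u=g_0+g_1\in\Lambda$, it follows that
$$(t_0,\dots,t_4)=(3\alpha,\ 3\alpha-u,\ 2\alpha-2u,\ -2u,\ -2\alpha-u).$$
So $\Lambda=\mathbb Z\alpha+\mathbb Zu$, and its span is complementary to $L$. Since $\pm t_j/2\in Z$ are facet centres, we may take $\lambda_1=t_0/3$, $\lambda_2=t_2/2$ and $\lambda_3=t_3/2$. $\square$

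## 5. Belts with eight facets

In this section $m=4$ and $k\le5$. A *direction* is an index modulo $4$.

**Lemma 5.1.** *At each generic point, $\delta_j\ne0$ for at most one direction $j$.*

**Proof.** Suppose that there are two such directions at $p$. Then $\ell\ge2$, and $\varphi\ge2$ by Lemma 3.5. Lemma 3.3 forces $c=1$, $\ell=3$ and $\varphi=2$. Now $|\delta_j|\le1$ and $\ell\equiv\sum_{j=0}^3\delta_j\pmod2$, so $\delta_j(p)\ne0$ for three directions.

In each of these directions, Lemmas 3.4 and 3.5 show that the two $j$-chords start at $-1$ and $-s$, and end at $1-s$ and $1$. They are therefore $[-1,1-s]$ and $[-s,1]$. In particular, both lie in $[-1,1]$.

Fix one such $j$. Then $b_j(p-g_j)=1$, so $\ell=e_j+e_{j+4}$ at $p-g_j$ by Lemma 3.4. The tile $A$ counted there thus has $p-g_j$ on a ridge. It holds $p$ at a position $z=a_i+g_j$ with $j\in\{i+1,i+2\}$. Since $a_i+g_{i+2}=a_{i-2}+g_{i-1}$, we can write $z=a_l+g_{l+1}$.

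By (3.2), both $z+g_{l+2}$ and $z+g_{l+3}=a_{l+5}+g_{l+6}$ project into $\operatorname{int}Q$. So the chords of $A$ leave $[-1,1]$ in two of the four directions, a contradiction. $\square$

Let $\Lambda_j$ be generated by the $t_i$ with $i\not\equiv j\pmod4$. With
$$u=g_1+g_2,\qquad v=g_2+g_3,$$
we have $\Lambda_0=\langle g_0,t_1,t_3\rangle=\langle g_0,u,v\rangle$.

**Lemma 5.2.** *The function $D_j$ is invariant under $\Lambda_j$.*

**Proof.** We know that $D_j$ is invariant under $g_j$. It therefore suffices to prove, for $j=i+1$, that
$$\Delta(w):=D_i(w)-D_i(w-t_j)=D_j(w)-D_j(w-t_i)$$
vanishes. The two expressions show that $\Delta$ is constant on each coset $\Pi$ of $\langle g_i,g_j\rangle$.

Lemma 5.1 says that $D_i(w)D_j(w-g_i)=0$. As $D_i$ is invariant under $g_i$ and $D_j$ under $g_j$, one of $D_i,D_j$ vanishes identically on each coset.

Put $\Pi'=\Pi-t_i=\Pi-t_j$. If $\Delta\ne0$ on $\Pi$, neither function vanishes on both $\Pi$ and $\Pi'$. Hence one vanishes on $\Pi$ and the other on $\Pi'$. Then
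$$D_i(w)-D_j(w)=\mu(w-t_i+g_i+g_j)-\mu(w-t_i)$$
is a nonzero constant on $\Pi$. This contradicts the boundedness of $\mu$. $\square$

Call the direction $j$ *admissible* if $\mu\ge1$ on $w+\Lambda_j$ for some generic $w$. By Lemma 5.2, $j$ is admissible whenever $D_j$ is not identically zero.

Suppose that $\mu\ge1$ on $w+\Lambda_0$. Put $p=w+a_0$, $F=F_0$ and $Z'=R_1+R_2+R_3$, so that $P=F+Z'$. Let the *height* $h$ be a linear functional which vanishes on $L$ and $g_0$ and has $h_i=h(g_i)>0$ for $i=1,2,3$. For $\lambda\in\Lambda_0$, let $x_\lambda$ be any tile whose core contains $w-\lambda$.

Call a generic point $q$ *ordinary* if $q+\Gamma$ meets no ridge. For such $q$, Lemma 3.3 gives $e_0(q)=e_4(q)=e_0(q-t_0)$. The facets $F+x_\lambda$ cover the lines $p+\lambda+\mathbb Rg_0$ for $\lambda\in\Lambda_0$, and $\Lambda_0+\mathbb Zt_0$ contains every $g_j$. Therefore
$$e_0\ge1\ \text{ at all ordinary points of the lines } p+\gamma+\mathbb Rg_0,\quad \gamma\in\langle g_0,\dots,g_3\rangle.\tag{5.1}$$

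Let $n_\eta(q)$ count the tiles $x$ with $q$ in their interior and $h(q)-h(F+x)=\eta$. On the lines (5.1), counting just above $q$ gives
$$k\ge1+\sum_\eta n_\eta(q).\tag{5.2}$$
If $z\in Z'$, $0<h(z)<h(t_0)$ and $q-z\in x+\operatorname{relint}F$, then $x$ is counted by $n_{h(z)}(q)$. This is because a functional supporting the tile at $q$ would be a multiple of $h$.

**Lemma 5.3.** *If the direction $0$ is admissible, then $k=5$. Up to scaling $h$ and reversing the orientation, one of the following holds:*

- (A) $(h_1,h_2,h_3)=(1,1,2)$ *and* $\pi(u-g_3)=\beta\pi(g_0)$ *with* $0<\beta<1$;
- (B) $(h_1,h_2,h_3)=(1,1,1)$ *and* $\pi(g_1-g_3)=\beta\pi(g_0)$ *with* $0<\beta\le1$.

**Proof.** Take an ordinary point $q=p+\varepsilon g_0$ with $\varepsilon>0$ small. Let $\nu$ be the number of different heights among the six nonempty proper subsums of $g_1,g_2,g_3$. By (5.1), each such height $\eta$ has $n_\eta(q)\ge1$.

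The tiles $x_v$, $x_{v+g_0}$ and $x_u$ hold $p$ at $a_6$, $a_6+g_0$ and $a_3+g_4$, respectively. So all three have $q$ in their interior. The first two are different and are both counted by $n_{h(v)}$. Hence $k\ge\nu+2$.

Listing the subsums shows that $\nu=2$ for equal heights, $\nu=3$ for heights proportional to a permutation of $(1,1,2)$, and $\nu\ge4$ otherwise.

Suppose that $h_1=h_3$, and define $\beta>0$ as in (B). If $\beta\ne1$, the three tiles above are different and $n_{h(v)}\ge3$. If $\beta\ge1$, the points $q-g_1$ and $q-g_3$ cannot lie in the relative interior of the same translate of $F$, so $n_{h_1}\ge2$. Thus $k\ge\nu+3$ always, and $k\ge\nu+4$ if $\beta>1$. This gives (B) and $k=5$.

Otherwise, reversing the orientation if necessary, the heights are $(1,1,2)$. Then $k=5$ and
$$n_1(q)=n_2(q)=1.\tag{5.3}$$
Both $q-u$ and $q-g_3$ must lie in $x_u+\operatorname{relint}F$, whence $\beta<1$. Convexity of $Q$ gives $\beta>0$. $\square$

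**Lemma 5.4.** *Exactly one direction $j$ is admissible, and $\Lambda_j$ consists of periods.*

**Proof.** If all $D_j$ vanish, all directions are admissible. So in any case some direction is admissible, say $0$. Choose coordinates in which
$$\pi(g_0)=(1,0),\quad \pi(g_1)=(\xi_1,\eta_1),\quad \pi(g_2)=(0,1),\quad \pi(g_3)=(-\xi_3,\eta_3),$$
with $\xi_i,\eta_i>0$. Lemma 5.3 gives $\eta_1,\eta_3\ge1$ and $\xi_1+\xi_3=\beta\le1$.

For any admissible direction, the middle one of its three heights is the least. For the directions $1$, $2$ and $3$, this would require respectively
$$\xi_1\eta_3+\xi_3\eta_1\le\xi_1,\qquad 1\le\xi_3,\qquad \xi_1\eta_3+\xi_3\eta_1\le\xi_3.$$
All three are false. So $D_1=D_2=D_3=0$, and $t_1,t_2,t_3$ are periods. $\square$

**Lemma 5.5.** *The belt is of type I or type II.*

**Proof.** Let $0$ be admissible and put $\Lambda=\Lambda_0$. By Lemma 5.4, the counts in the proof of Lemma 5.3 hold for every generic $w\in U$ and every choice of the $x_\lambda$. In particular, $w-u$ can be any generic point of any core.

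**Case A.** Put $r=u-g_3$. We saw that $q-u+r\in x_u+F$. Letting $\varepsilon\to0$ and varying $w$ gives $G+r\subset G+R_0$, so $r\in R_0$. The periods
$$\lambda=2u-v=g_1+r,\qquad \lambda'=g_0+v-u=g_2+(g_0-r)$$
have height $1$. Both $x_\lambda$ and $x_{\lambda'}$ hold $p$ and have it in their interior, so they are counted by $n_1(q)$. By (5.3) they coincide, and Lemma 3.2 gives $g_0=3u-2v$.

Thus $\Lambda=\mathbb Zu+\mathbb Zv$. The belt is of type I, with
$$\lambda_1=v-u=\tfrac13t_1,\qquad \lambda_2=2u-v=-\tfrac12t_3,\qquad \lambda_3=u=a_0+t_0+\tfrac12(g_0+r).$$
Here $\lambda_2$ is the centre of $F_3$, and $\lambda_3$ projects into the relative interior of $\pi(F_4)$.

**Case B.** Suppose first that $\beta<1$. Then $n_2(q)\ge3$, so $n_1(q)=1$, and one facet $F+x$ contains both $q-g_1$ and $q-g_3$. Write $q-g_1=w'+a_0+r'$ with $w'\in G+x$ and $r'\in R_0$.

Since $g_1-g_3=u-v$ is a period, some core $G+x'$ contains $w'+g_1-g_3$. Then $\pi(x')\ne\pi(x)$ and $q-g_3\in F+x'$. This gives $n_1(q)\ge2$, a contradiction.

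Hence $\beta=1$ and $n_1(q)=n_2(q)=2$. So $x_u=x_{v+g_0}$, and Lemma 3.2 gives $g_1-g_3=g_0$.

Now $[g_3,g_1]$ and $[v,u]$ are translates of $[0,g_0]$ lying in $Z'$ at heights $1$ and $2$. Consider a translate of $[0,g_0]$ with ordinary endpoints on one of the lines (5.1). Its endpoints lie in two different facets $F+x$. Consequently $n_1,n_2\ge2$ at all ordinary points of these lines, and (5.2) forces equality. So such a segment meets the relative interiors of exactly two facets $F+x$.

If the relative interior of a facet $F+x$ met one of the lines in a chord shorter than $g_0$, a suitable segment would meet three. Therefore
$$\text{every such chord is a translate of }[0,g_0]\text{ starting in }G_0+x.\tag{5.4}$$

Put $r=g_2-g_3$. Then $\pi(r)=\theta\pi(g_0)$ with $0<\theta<1$. The point $q-g_1-g_3=q-u+r$ lies in $F+x_u$ or $F+x_v$, because $n_2(q)=2$. For small $\varepsilon$, its projection excludes $x_v$. By (5.4) it lies in $x_u+G_0+[0,g_0]$. As in Case A, we obtain $G+r\subset G+[0,g_0]$, and so $g_2\in[g_3,g_1]$.

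Finally, (5.4) applied to $p+g_1+\mathbb Rg_0$ shows that $w+g_1+[0,g_0]$ meets $U$. By taking limits, this holds for all $w\in U$. The belt is of type II. $\square$

## 6. Proof of Theorem 1.1

Let $k=5$, and consider a belt of type I or II. For $w\in U$, put
$$N(w)=w+\Lambda\ \text{ in type I},\qquad N(w)=w+H\ \text{ in type II}.$$
Call $w$ *clear* if $N(w)$ misses the relative boundaries of all cores. Almost every point of a core is clear.

**Lemma 6.1.** *Let $w$ be clear. Every tile containing a point of $N(w)$ holds it at a position in $H$. Hence every facet of a tile which meets $N(w)$ is parallel to $L$.*

*In type I, two nonparallel facets pass through $w$. In type II, $\pm g_0$ are the centres of $F_2$ and $F_6$, a translate of $F_2$ passes through $w$, and a translate of $F_1$ meets $w+\mathbb Rg_0$.*

**Proof.** In type I, each $p\in N(w)$ is held at the seven positions $0,\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$. By Lemma 3.1, these tiles cover a neighbourhood of $p$ with multiplicity $3+1+1$. So no other tile contains $p$.

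In type II, choose $w'\in U\cap(w+g_1+\mathbb Rg_0)$ and put $Y=(w+\Lambda)\cup(w'+\Lambda)$. For each $y\in Y$, some tile has $y$ in the relative interior of its core. It holds all points of $y+Q_H$, where
$$Q_H=\sum_{j=0}^3[-\tfrac12g_j,\tfrac12g_j]\subset Z\cap H.$$
We claim that $Q_H+Y$ is a fivefold tiling of $w+H$.

Split $Q_H$ into a hexagon with edges $g_1,g_2,g_3$ and the region swept by $[0,g_0]$ along the path with these edges. The hexagon tiles with $\langle g_1+g_2,g_2+g_3\rangle=\Lambda$, so it contributes $2$. Normalize the height by $h(g_1)=1$. Then $Y-w$ has one coset of $\mathbb Zg_0$ at each integer height, and the swept region has height $3$, so it contributes $3$.

This proves the claim, and by Lemma 3.1 no other tile meets $w+H$. The centre of $F_2$ is $-t_2/2=g_0$, and a tile holds $w$ at this position. The tile chosen for $w'$ has its facet $F_1$ crossing $w+\mathbb Rg_0$. $\square$

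**Lemma 6.2.** *Let $M$ be the direction space of a facet of $G$, and suppose that $Z\cap L\not\subset M$. For every tile $x$, almost every point of $x+M$ sufficiently close to $x$ is clear.*

**Proof.** For almost every such $w$, the plane $w+H$ misses all faces of cores which are not parallel to $M$. Suppose that a point $w'\in N(w)$ lies on the relative boundary of $G+y$. It then lies in the relative interior of a facet of $G+y$ parallel to $M$.

Choose $\kappa\in(Z\cap L)\setminus M$ pointing out of that facet. For small $\eta>0$, the point $w'+\eta\kappa$ is outside $G+y$. However, $y$ holds it at position $2\eta\kappa$, so it is interior to $P+y$.

After a small perturbation of $\eta\kappa$ in $L$, these two properties persist and $w+\eta\kappa\in G+x$ is clear. By Lemma 6.1, the tile $y$ holds $w'+\eta\kappa$ at a position in $H\cap L=\{0\}$. This puts the point in $G+y$, a contradiction. $\square$

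**Lemma 6.3.** *If $\dim Z\ge3$, there is a second belt with at least eight facets, with data $L'\ne L$, $G'$, $Z'$, such that $M=L\cap L'$ is the direction space of a facet of $G$ and of a facet of $G'$, and neither $Z\cap L$ nor $Z'\cap L'$ lies in $M$.*

**Proof.** Since $Z\cap L\ne\{0\}$, we can choose a facet direction $M$ of $G$ not containing $Z\cap L$. It is spanned by generators.

The generators not in $M$ define points of the projective plane of $\mathbb E^n/M$. The point $e=L/M$ is joined to the other points by $m\ge4$ lines. Those other points are not collinear, because $Z$ spans $\mathbb E^n/M$.

Choose four of them on different lines through $e$. If they are collinear, take a point $s\ne e$ off their line. If they are not, one of them, $s$, lies on no line with two of the others. In either case $s$ is joined to the remaining points by at least four lines.

The points other than $s$ are not collinear, since otherwise $e$ would lie on at most two lines. Let $L'$ be the preimage of $s$. Its belt has at least eight facets, and $Z'$ spans $\mathbb E^n/M$. This gives $Z'\cap L'\not\subset M$. $\square$

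**Proof of Theorem 1.1.** The listed bodies clearly admit the required tilings. Conversely, let $k\le5$ and suppose that $P$ is not a parallelohedron. By Lemma 2.1, some belt has at least eight facets. Lemmas 4.1, 4.2 and 5.3–5.5 show that $k=5$, and that every such belt is of type I or II. This proves the first statement, also for $n=2$.

Suppose that $\dim Z\ge3$, and take the second belt from Lemma 6.3. By Lemma 6.2, some point $w$ is clear for both belts. By Lemma 6.1, every facet through $w$ is parallel to the hyperplane $L+L'$. So neither belt is of type I.

Both belts are therefore of type II, and $F_2=\pm F_2'$. Comparing centres gives $g_0=\pm g_0'$. The line $w+\mathbb Rg_0$ thus lies in both $w+H$ and $w+H'$. It meets a translate of $F_1$, which must also be parallel to $L+L'$. But $F_1$ is not parallel to $F_2$, a contradiction.

Hence $Z$ is an octagon or a decagon spanning $H$, and $P=Z\oplus G$. Write $x=x_H+x_L$ according to $\mathbb E^n=H\oplus L$. For almost every $\gamma\in L$, the multiset
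$$Y_\gamma=\{x_H:\ x\in X,\ \gamma-x_L\in G\}$$
is $\Lambda$-periodic, and $Z+Y_\gamma$ is a fivefold tiling of $H$. So $Z$ is a planar fivefold tile.

A fundamental domain $\Omega$ of $\Lambda$ contains exactly $\rho=5\det\Lambda/\operatorname{area}Z$ points of $Y_\gamma$. In type I, $Z$ contains the parallelogram with vertices $\pm\lambda_2,\pm\lambda_3$, so $\rho\le2$. In type II, $\rho=2$ by the proof of Lemma 6.1.

Thus $G+\{x_L:x\in X,\ x_H\in\Omega\}$ is a $\rho$-fold tiling of $L$. By the first statement, which is trivial in dimension one, $G$ is a parallelohedron. $\square$

## 7. Non-trivial sixfold lattice tiles

Our construction adds two zonotopes whose spans meet in a line. In $\mathbb E^3$ it produces a two-flat zonotope in the sense of [3].

**Proof of Theorem 1.2.** In the $(n-1)$-dimensional space $E=\{z\in\mathbb R^n:\sum z_i=0\}$, consider the lattice
$$\Lambda_V=\{z\in E\cap\mathbb Z^n:\ z_1\equiv\dots\equiv z_n\pmod n\}.$$
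This is a scaled copy of $A_{n-1}^*$. Its Voronoi cell $V$ is the permutohedron, with generators parallel to the vectors $\mathbf e_i-\mathbf e_j$ (see [1, Chapter 21]). The vector $u=n(\mathbf e_1-\mathbf e_2)$ is primitive in $\Lambda_V$.

Each hyperplane $z_1-z_2=jn$, $j\in\mathbb Z$, is a mirror of $\Lambda_V$. Every lattice point lies on one of these mirrors. Since $n\ge3$, no facet of $V$ is parallel to them.

By symmetry, almost every line parallel to $u$ therefore meets exactly one cell centred on each mirror. Translation by $u$ advances by two mirrors. So the projection of $V$ along $u$ is a twofold tile for $\Lambda_V/\mathbb Zu$.

Embed $E$ in $\mathbb E^n$ and take a vector $e\notin E$. In the plane with basis $u,e$, let $C$ be the hexagon generated by
$$a=(\tfrac35,1),\qquad b=(\tfrac25,1),\qquad c=(\tfrac35,2).$$
It tiles that plane with the lattice $\langle a+b,b+c\rangle=\mathbb Zu+\mathbb Ze$. Put
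$$P=V+C,\qquad \Lambda=\Lambda_V+\mathbb Ze.$$

Every chord of $P$ parallel to $u$ is the sum of a chord of $V$ and a chord of $C$. Let $C^-$ be the set of initial points of the chords of $C$, and $V^+$ the set of final points of the chords of $V$. Up to a null set, $P$ is the disjoint union of $V+C^-$ and $V^++C$.

The sections of $V+C^-$ parallel to $E$ are translates of $V$, and their $e$-coordinates fill an interval of length $4$. So its $\Lambda$-translates cover space four times.

The sections of $V^++C$ parallel to $C$ are translates of $C$, one over each point of the projection of $V$. So its $\Lambda$-translates cover space twice. Hence $P+\Lambda$ is a sixfold tiling.

The projection of $P$ along the span of $\mathbf e_2-\mathbf e_3,\dots,\mathbf e_{n-1}-\mathbf e_n$ is an octagon. By Lemma 2.1, $P$ is not a parallelohedron.

In a direct sum, three coplanar and pairwise nonparallel generators belong to the same summand. The triples $\mathbf e_i-\mathbf e_j,\ \mathbf e_j-\mathbf e_l,\ \mathbf e_i-\mathbf e_l$, together with the triples among $a,b,c,u$, connect all generators of $P$. So $P$ is indecomposable.

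The statements on minimality follow from Theorem 1.1 and Lemma 2.2. $\square$

Not every non-trivial sixfold tile in $\mathbb E^3$ is the sum of two polygons.

**Example 7.1.** Let $P$ be generated by the vectors
$$(1,0,1),\ (1,1,1),\ (0,1,1),\ (-1,0,1),\ (-1,-1,1),\ (0,-1,1),$$
taken in this cyclic order. Any three are independent, so $P$ has thirty facets and every belt has ten.

Two generators span a pair of opposite facets. These facets differ by the sum of the other four generators, with plus signs on one arc between the two and minus signs on the other arc. Along the cycle, the sum of the first two coordinates alternates between $1$ and $-1$ modulo $3$. Hence all these differences lie in
$$\Lambda=\{(x,y,z)\in\mathbb Z^3:\ 3\mid x+y,\ 2\mid z\}.$$
The covering multiplicity of $P+\Lambda$ therefore does not change across any facet, and so it is constant.

Among the twenty triples of generators, six have determinant $\pm1$, twelve have $\pm2$, and two have $\pm3$. Thus $\operatorname{vol}P=36$, while $\det\Lambda=6$. So $P$ is a non-trivial sixfold lattice tile.
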